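\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{\Large\bf The exact range of the relation between zeros of the complex Kac series and eigenvalues of sub-unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\bf Abstract\end{center}
\noindent{\small
Let $U\in U(N)$ be Haar distributed and $A={\rm diag}\,(a,1,\dots,1)$. For $a=1/(\mu\sqrt N)$ the eigenvalues of $UA$ are known to converge, on compact subsets of the unit disk, to the zeros of a Gaussian power series with constant term $1/\mu$. We find the asymptotic total variation distance between the two point processes in the disk $|z|<r$, uniformly in $r<1$. It passes from $0$ to $1$, with an error function profile, at $1-r=(\log N+\log\log\log N+O(1))/(4N)$. With a suitable constant term the relation, and the formula for the distance, extend to every $a$ with $(1-|a|)\log N\to\infty$, and in particular to fixed $a$. For this choice of constant term the range of $a$ is optimal.}

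\section{Introduction}
The complex Kac series is the power series whose coefficients $c_j$ are independent standard complex Gaussians. Peres and Vir\'ag \cite{PV} found that its zeros in the unit disk are determinantal, with kernel
\begin{equation}\label{berg}
\frac1{\pi(1-z\bar w)^2}.
\end{equation}
The first $N-1$ terms of the expansion of (\ref{berg}) in powers of $z\bar w$ give the kernel for the eigenvalues of a Haar distributed $U\in U(N)$ with one row and column removed \cite{ZS}. Krishnapur \cite{Kr} explained the coincidence by recovering the series from the matrix.

Forrester and Ipsen \cite[Prop.~1]{FI} introduced a parameter into this relation. With $A={\rm diag}\,(a,1,\dots,1)$ and $|a|^2=t/N$, where $t=1/|\mu|^2$ is fixed, they showed that the eigenvalues of $UA$ converge in law to the zeros of
\begin{equation}\label{ft}
\sqrt t-\sum_{j=1}^\infty c_jz^j .
\end{equation}
Fares \cite{Fa} gave a second proof, which covers further unitarily invariant models, and Li, Liu and Najnudel \cite{LLN} extended the result to the circular $\beta$ ensembles. These theorems all concern $|a|=O(N^{-1/2})$ and a fixed compact subset of the disk, so they describe $O(1)$ of the $N$ eigenvalues. For larger $|a|$ the spectrum retreats towards the unit circle \cite{DR}. Fyodorov, Khoruzhenko and Prellberg \cite{FKP} have studied the moduli of the zeros of (\ref{ft}), and they obtain Gumbel laws both for the smallest zero as $t\to\infty$ and for the smallest eigenvalue at fixed $a$. In the determinantal case $a=0$, the error made by truncating (\ref{berg}) on the disk $D_r=\{|z|<r\}$ is estimated by Driot and Decreusefond \cite{DD}. Coupling the two kernels term by term gives the bound $r^{2N}/(1-r^2)$, which is small only if $1-r\ge(\frac12-o(1))N^{-1}\log N$.

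We ask for which $a$ and $r$ the eigenvalues in $D_r$ can be coupled so as to be \emph{equal} to the zeros in $D_r$, with probability tending to one. Theorem \ref{main} below answers this by giving the asymptotic value of the total variation distance. In the scaling of \cite{FI} it reads
\begin{equation}\label{ex1}
1-r=\frac{\log N+\log\log\log N+s}{4N}:\qquad
\text{distance}\to\erf\Big(\tfrac14\sqrt{b(0)}\,e^{-s/2}\Big),
\end{equation}
where $b(0)\in[\frac12,1]$ is an absolute constant. Thus $(2+o(1))N/\log N$ eigenvalues can be matched exactly. For fixed $\tau=|a|^2\in(0,1)$, with $t=N\tau/(1-\tau)$, it reads
\begin{equation}\label{ex2}
1-r=\frac{1-\tau}{2-\tau}\cdot\frac{\log N-\log\log N+s}{2N}:\qquad
\text{distance}\to\erf\Big(\frac{e^{-s/2}}{\sqrt{8\tau(1-\tau)}}\Big),
\end{equation}
so the series still describes the $N^{2(1-\tau)/(2-\tau)+o(1)}$ eigenvalues of least modulus. Proposition \ref{opt} shows that the relation ends when $1-|a|=O(1/\log N)$.

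In Section \ref{S2} we write both processes as conditioned determinantal processes, and express the likelihood ratio of the unconditioned ones through a random operator $M$. Section \ref{S3} analyses $M$ by interpolation in spaces of analytic functions. In Section \ref{S4} we restore the conditioning and show that the likelihood ratio is asymptotically log-normal.

\section{The eigenvalues of $UA$ and the zeros of the series in a disk $D_r$}\label{S2}
\subsection{The total variation distance}
Let $\cE_{N,\tau}$ be the law of the eigenvalues of $UA$ with $|a|^2=\tau<1$, and let $\cZ_t$ be the law of the zeros of (\ref{ft}) in the unit disk. Write $d_r$ for the total variation distance (the supremum over events) between the restrictions of two point processes to $D_r$. Set
\[
q=r^2=e^{-u},\qquad \nu=t+1,\qquad \Omega=Nu,\qquad \beta=(1+tu)e^{-tu}\le1 .
\]
The result involves a continuous function $b:[0,\infty]\to[\frac12,1]$, with $b(\infty)=1$. It is specified as an expectation in Proposition \ref{Pb}; we do not have a closed form for it.

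\begin{thm}\label{main}
Let $t=t_N\ge0$ satisfy $t=o(N\log N)$, and let $\tau=t/(N+t+O(1))$. Define $\sigma>0$ by
\begin{equation}\label{sig}
\sigma^2=\frac{(N+t)^2}{2N+t}\,e^{-(2N+t)u}\Big(\frac1{1+tu}+b(tu)\,e^{-tu}\log\log N\Big).
\end{equation}
Then, as $N\to\infty$,
\[
\sup_{0<r<1}\Big|d_r(\cE_{N,\tau},\cZ_t)-\erf\big(\sigma/\sqrt8\big)\Big|\to0 .
\]
In particular, the distance tends to $0$ if and only if $\sigma\to0$, and to $1$ if and only if $\sigma\to\infty$.
\end{thm}

Substitution gives (\ref{ex1}) and (\ref{ex2}). The two criteria in the last sentence do not depend on the values of $b$.

The distance $d_r$ increases with $r$, while $\sigma^2$ is continuous in $r$, tends to $0$ as $r\to0$, and exceeds $N/2$ near $r=1$. It is therefore enough to prove the theorem along subsequences on which
\begin{equation}\label{win}
\sigma\to\sigma_0\in(0,\infty),\qquad tu\to\gamma\in[0,\infty].
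\end{equation}
We assume (\ref{win}), and that $N$ is large, until the end of Section \ref{S43}. Constants $C,c>0$ are independent of $N$.

From (\ref{win}) we have $(2N+t)u\sim\log N$, so $u\to0$, $\Omega\to\infty$ and $\Omega\le\log N$. If $t\le N$ then $\log\Omega\sim\log\log N$, and if $t>N$ then $\beta\log\log N\to0$. Hence
\begin{equation}\label{sig2}
\frac{(N+t)^2}{2N+t}\,\frac{q^{2N+t}}{1+tu}\,\big(1+b(\gamma)\beta\log\Omega\big)\to\sigma_0^2 .
\end{equation}
With $p_k=q^{k+\nu}$ and $\bar n=\sum_{k\ge N}p_k$, this implies
\begin{equation}\label{sums}
\sum_{k\ge0}p_k\le \frac{q^t}u\le Ce^{2\Omega},\qquad
u\bar n^2+\sum_{k\ge N}p_k^2\le \frac{2q^{2N+2t}}u\le\frac{C}{\Omega}.
\end{equation}

\subsection{Representation as conditioned determinantal processes}
Let $m(dz)=|z|^{2t}d^2z/\pi$ and $L_k=(k+\nu)/(1-p_k)$. Then
\begin{equation}\label{Lk}
\max(k+\nu,1/u)\le L_k\le k+\nu+1/u .
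\end{equation}
Consider pairs $(S,\xi)$, where $S\subset\{0,1,\dots\}$ and $\xi\subset D_r$ have the same finite cardinality $j$. Let $\PP$ be the law with density
\begin{equation}\label{joint}
\prod_{k\ge0}(1-p_k)\prod_{k\in S}L_k\ \big|\det[z^k]_{z\in\xi,\,k\in S}\big|^2
\end{equation}
with respect to $m^{\otimes j}/j!$. This is the Bernoulli mixture representation \cite[\S4.5]{HKPV} of the determinantal process $\xi$ on $(D_r,m)$ with kernel
\[
K(z,w)=\sum_{k\ge0}(k+\nu)(z\bar w)^k=\frac1{(1-z\bar w)^2}+\frac t{1-z\bar w}.
\]
Each $k$ belongs to $S$ independently, with probability $p_k$. Write $S_+=S\cap[N,\infty)$. For $0\le\theta\le1$ let $\PP_\theta$ be the probability measure proportional to $\theta^{|S_+|}\PP$, so that $\PP_0$ is $\PP$ conditioned on $S_+=\emptyset$.

Let $X_k$ be independent exponential variables of rate $k+\nu$, and put $\ell=-\sum_{z\in\xi}\log|z|^2$. Integrating (\ref{joint}) over the angles, as in Kostlan's argument \cite[\S4.7]{HKPV}, shows that $(S,\ell)$ is distributed as $(\{k:X_k>u\},\sum_kX_k\one_{X_k>u})$. Let $Y_k$ be independent, with the law of $X_k$ given $X_k\le u$. Denote by $g_S^n$ and $g_S$ the densities of
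\[
\sum_{k<n,\ k\notin S}Y_k\qquad\text{and}\qquad\lim_{n\to\infty}\Big(\sum_{k<n,\ k\notin S}Y_k-\log n\Big).
\]
The densities of $\sum_{k<n}X_k$ and of $\lim(\sum_{k<n}X_k-\log n)$ are
\[
h_n(y)=\frac{\Gamma(n+\nu)}{\Gamma(n)\Gamma(\nu)}e^{-\nu y}(1-e^{-y})_+^{n-1},\qquad h(y)=\frac{e^{-\nu y-e^{-y}}}{\Gamma(\nu)} .
\]
Some $k\le|S|$ lies outside $S$, and $Y_k$ has density at most $L_k$, so
\begin{equation}\label{gS}
g_S\le|S|+\nu+1/u .
\end{equation}

All these densities are log-concave. By \cite[Prop.~2]{CS}, log-concave densities that converge weakly to a continuous density converge uniformly. If the limit is Gaussian, they do so even after multiplication by $e^{\alpha|y|}$, for any fixed $\alpha$. By Lyapunov's theorem the latter applies to the standardised density of any of the sums above, provided that the largest variance of a summand is negligible compared with the total variance. We call this the local limit theorem.

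The next result exploits the constraint $|\det UA|^2=\tau$, which is also the basis of the radial analysis in \cite{FKP}.

\begin{prop}\label{rep}
Let $t,\tau>0$, $y_t=-\log t$ and $y_\tau=-\log\tau$. The restrictions to $D_r$ satisfy
\begin{equation}\label{rep1}
\cE_{N,\tau}(d\xi)=\frac{\E_0[g^N_S(y_\tau-\ell);d\xi]}{h_N(y_\tau)}\quad(|\xi|\le N-2),\qquad
\cZ_t(d\xi)=\frac{\E[g_S(y_t-\ell);d\xi]}{h(y_t)} .
\end{equation}
Moreover, for fixed $t$ and $r$, $d_r(\cE_{n,\tau_n},\cZ_t)\to0$ whenever $n\tau_n\to t$.
\end{prop}

\begin{proof}
The eigenvalue density of $UA$ is proportional to $\delta(\tau-\prod|z_j|^2)\prod_{j<k}|z_j-z_k|^2$ on the unit disk \cite{Fy}. So $\cE_{N,\tau}$ arises from the density proportional to $\prod_{j<k}|z_j-z_k|^2$ with respect to $m^{\otimes N}$, by conditioning on $\prod|z_j|^2=\tau$. Take the Laplace expansion of the Vandermonde determinant along the points in $D_r$, and integrate over the angles of the other points. The cross terms vanish. What remains is the law $\PP_0$ for $(S,\xi)$, with the values of $-\log|z|^2$ at the other points given by $Y_k$, for $k<N$, $k\notin S$. This proves the first formula for almost every $\tau$, and then for every $\tau$ by weak continuity.

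Now fix $t,r$, use dimension $n$, and let $n\tau_n\to t$. The density of $(S,\xi)$ in the first formula converges pointwise to that in the second. The latter has mass one, because $h(y)=\E\, g_S(y-\ell)$ and both sides are continuous by (\ref{gS}). So the convergence holds in total variation. The limit is $\cZ_t$ by \cite[Prop.~1]{FI} (see also \cite[Th.~1]{Fa}).
\end{proof}

\subsection{The likelihood ratio}
Let $H$ be the Hilbert space of analytic functions on the unit disk with $\|f\|^2=\int_{r<|z|<1}|f|^2dm<\infty$. It has orthonormal basis $\sqrt{L_k}z^k$ and reproducing kernel $L(z,w)=\sum L_k(z\bar w)^k$. Let $B$ be the orthogonal projection onto $z^NH$, and $P_\xi$ that onto the span of $L(\cdot,x)$, $x\in\xi$. Define
\[
M=BP_\xi B,\qquad V=\Tr M^2 .
\]
Adding a point to $\xi$ adds a positive operator of rank at most one to $M$.

By (\ref{joint}), given $\xi$ the set $S$ is determinantal, with kernel the matrix of $P_\xi$. So $\E[\theta^{|S_+|}\mid\xi]=\det(I-(1-\theta)M)$, and the density of $\xi$ under $\PP_\theta$ relative to $\PP$ is
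\begin{equation}\label{LR}
\Lambda_\theta=\frac{\det(I-(1-\theta)M)}{\prod_{k\ge N}(1-(1-\theta)p_k)} .
\end{equation}

For $F=K$ or $L$, let $F^{y_1,\dots,y_j}$ be the reproducing kernel of the subspace of functions vanishing at $y_1,\dots,y_j$, with multiplicity. Put $c_\xi(x)=L^\xi(x,x)$. Summing (\ref{joint}) over $S$ shows that $\xi$ has density proportional to $\det[L(x,y)]_{x,y\in\xi}$. Therefore $c_\xi$ is its conditional intensity (cf.~\cite{GY}), meaning that
\begin{equation}\label{GNZ}
\E\sum_{x\in\xi}\Psi(x,\xi\setminus x)=\int_{D_r}\E\big[c_\xi(x)\Psi(x,\xi)\big]\,m(dx)\qquad(\Psi\ge0).
\end{equation}
The reduced Palm measure at $y_1,\dots,y_j$ is determinantal with kernel $K^{y_1,\dots,y_j}$ \cite{ST}. We write $\E^{y_1,\dots,y_j}$ for its expectation.

\section{Asymptotics of the operator $M$}\label{S3}
The goal of this section is to show that $\|M\|\to0$ and $V\to\sigma_0^2$, outside an event of very small probability.

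\subsection{Elementary estimates}
Write $[x,y]=|x-y|/|1-x\bar y|$ for the pseudo-hyperbolic metric. For $x\in D_r$ put $s_x=r-|x|$, so that $1-|x|^2\le u+2s_x$. The intensity $\rho(dy)=K(y,y)m(dy)$ on $D_r$ satisfies
\begin{equation}\label{rho}
\rho(dy)\le\frac{\beta\,d^2y}{\pi(1-|y|^2)^2},\qquad
\rho(s_y\in ds)\le\frac{C\beta}{u^2}e^{-2ts}ds,\qquad
\int(1-[x,y]^2)\rho(dy)\le q^t\Big(1+\frac{2s_x}u\Big).
\end{equation}
The first two bounds follow from the formula for $K$. For the third, the angular mean in $y$ of $1-[x,y]^2$ is at most $1-|x|^2$, and $\rho$ has mass at most $q^t/u$.

By (\ref{Lk}), $L(z,z)\asymp(1-|z|^2)^{-2}+(t+1/u)(1-|z|^2)^{-1}$. Hence both $K(z,z)$ and $L(z,z)$ vary by a bounded factor on pseudo-hyperbolic disks of radius $\frac12$. It follows that
\begin{equation}\label{schw}
F^{y_1,\dots,y_j}(z,z)\le C_jF(z,z)\prod_{i}[z,y_i]^2\qquad(F=K,L).
\end{equation}
To see this, divide a function of norm one that vanishes at the $y_i$ by their Blaschke product. Then apply the maximum principle on a pseudo-hyperbolic circle about $z$, of radius in $[\frac14,\frac12]$, that stays at distance $c/j$ from every $y_i$.

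Multiplication by a Blaschke product is a contraction of $H$. So for $\eta\subset\xi$,
\begin{equation}\label{mod}
c_\eta(x)\prod_{y\in\xi\setminus\eta}[x,y]^2\le c_\xi(x)\le c_\eta(x).
\end{equation}
Finally, a determinantal process with kernel $F$ satisfies, for $\Psi\ge0$,
\begin{equation}\label{fred}
\E\prod_{y\in\xi}(1+\Psi(y))=\det\big(I+\sqrt\Psi F\sqrt\Psi\big)\le\exp\int\Psi(y)F(y,y)\,m(dy).
\end{equation}

\subsection{An upper bound from interpolation}
For $x\in\xi$ let $e_x\in H$ be the function of least norm equal to $1$ at $x$ and to $0$ on $\xi\setminus x$. Then $\|e_x\|^2=1/c_{\xi\setminus x}(x)$. Every linear combination of the $e_x$ lies in the range of $P_\xi$, so it has least norm among the functions with the same values on $\xi$. For $\eta\subset\xi$ define
\[
T_\eta f=\sum_{x\in\eta}(Bf)(x)\,e_x .
\]
Then $T_\xi=P_\xi B$, so $\|M\|=\|T_\xi\|^2$ and $V=\|T_\xi\|_4^4$, where $\|\cdot\|_4$ is the Schatten norm. Set
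\[
\psi(x,y)=\frac{(1-|x|^2)(1-|y|^2)}{(|x-y|+1/N)^2},\qquad
\Pi_x=\prod_{y\in\xi\setminus x}\big(1+250\psi(x,y)\big)^2,
\]
\[
\omega_x=\Big(\frac{(N+t)u}{1+tu}\Big)^2q^{2N}e^{-3Ns_x}\,\Pi_x .
\]
We will use repeatedly that $(1+\psi(x,y))[x,y]^2\le1$.

\begin{prop}\label{det}
If $\eta$ is at distance at least $2/N$ from $\xi\setminus\eta$, then
\[
\|T_\eta\|_4^4\le C\sum_{x\in\eta}\omega_x,\qquad \|T_\eta\|^4\le C\max_{x\in\eta}\omega_x .
\]
\end{prop}

\begin{proof}
Let $f\in z^NH$, and let $\Theta$ be the Blaschke product with zeros $\xi$. By (\ref{Lk}), $\|\cdot\|^2\le\frac{2u}{1+tu}\|\cdot\|^2_{H^2}$, where $H^2$ is the Hardy space. The dual form of the interpolation problem in $H^2$ \cite{SS} gives
\[
\|T_\eta f\|^2\le\frac{2u}{1+tu}\sup_{\|g\|_{H^2}=1}|J(g)|^2,\qquad J(g)=\sum_{x\in\eta}\frac{f(x)g(x)}{\Theta'(x)} .
\]
Let $\chi$ be a $2N$-Lipschitz function that equals $1$ within distance $1/(2N)$ of $\eta$ and vanishes beyond distance $1/N$. By the Cauchy--Pompeiu formula,
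\[
J(g)=-\frac1\pi\int \frac{fg}{\Theta}\,\bar\partial\chi\;d^2z .
\]
Suppose that $\bar\partial\chi(z)\ne0$ and $|z-x|\le1/N$, with $x\in\eta$. Every $y\in\xi$ has $|z-y|\ge1/(2N)$, and hence $5|z-y|\ge|x-y|+1/N$. Thus $[z,y]^{-2}\le1+50\psi(x,y)$, and also $[z,x]^{-1}\le CN(1-|x|^2)$.

Put $\kappa=\lceil1/u\rceil$ and $F=z^{\kappa-N}f$, and let $\Delta_x$ be the disk of radius $u/8$ about $x$. Writing $fg=z^{N-2\kappa}\cdot F\cdot z^\kappa g$ and using the sub-mean value property, we obtain
\[
|J(g)|\le \frac C{u^2}\sum_{x\in\eta}W_x\|F\|_{L^2(\Delta_x)}\|z^\kappa g\|_{L^2(\Delta_x)},
\]
\[
W_x=(1-|x|^2)(|x|+1/N)^{N-2\kappa}\prod_{y\in\xi\setminus x}(1+50\psi(x,y))^{1/2}.
\]
Let $n_x\ge1$ count the points of $\xi$ within $u/4$ of $x$, so that $\sum_x\one_{\Delta_x}/n_x\le1$. Since $\int_{D_1}|z^\kappa g|^2d^2z\le\pi u$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{form}
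\|T_\eta f\|^2\le\frac C{(1+tu)u^2}\int\Phi|F|^2d^2z,\qquad \Phi=\sum_{x\in\eta}n_xW_x^2\one_{\Delta_x}.
\end{equation}
The same property of $n_x$ shows that $\Phi^2\le\sum n_x^3W_x^4\one_{\Delta_x}$ and $\Phi^2\le\max n_x^4W_x^4$. Now $n_x^4\le16^{n_x-1}$, and $\psi(x,y)\ge1$ when $|x-y|\le u/4$. As $\Omega\to\infty$, it follows that
\begin{equation}\label{Wx}
n_x^4W_x^4\le Cu^4q^{2N}e^{-3Ns_x}\Pi_x .
\end{equation}

By (\ref{Lk}), $\int_{D_1}|F|^2d^2z\le C(N+t)u\|f\|^2$. With (\ref{form}) and (\ref{Wx}) this gives the second assertion. For the first, the quadratic form $f\mapsto\int\Phi|F|^2$ has squared Hilbert--Schmidt norm
\[
\iint\Phi(z)\Phi(w)|Q(z,w)|^2d^2z\,d^2w,\qquad Q(z,w)=\sum_{k\ge0}L_{N+k}(z\bar w)^{k+\kappa}.
\]
On the support of $\Phi$ we have $|z|\le e^{-u/4}$, so $\int_{D_1}|Q(z,w)|^2d^2w\le\pi u\sum_kL_{N+k}^2e^{-ku/2}\le C(N+t)^2$. Using $2\Phi(z)\Phi(w)\le\Phi(z)^2+\Phi(w)^2$, the double integral is at most $C(N+t)^2u^2\sum n_x^3W_x^4$. Now apply (\ref{form}) and (\ref{Wx}).
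\end{proof}

Fix $R\ge2$; the constants $C$ below do not depend on it. Let
\[
\cU_x=\{y\in D_r:\ s_y\le2R/N,\ |x-y|\le Ru\},\qquad
G=\{x\in\xi:\ s_x\le R/N,\ \xi\cap\cU_x=\{x\}\}.
\]
Each point of $G$ is at distance at least $2/N$ from the rest of $\xi$, and at least $Ru$ from the rest of $G$.

\begin{prop}\label{mom}
For each integer $p\ge1$ we have $\E\sum_{x\in\xi}\omega_x^p\le C_p\Omega^{C_p}e^{-2(p-1)\Omega}$. Furthermore,
\[
\limsup_{N\to\infty}\E\sum_{x\in\xi\setminus G}\omega_x\le Ce^{-R}.
\]
\end{prop}

\begin{proof}
Write $\psi=\psi(x,\cdot)$. Splitting the integral at $[x,y]=\frac12$ and using (\ref{rho}) gives the first of the bounds
\begin{equation}\label{psi}
\int\psi\,d\rho\le C(1+s_x/u+\beta\log\Omega),\qquad \psi\le C\Omega^2(1+s_x/u)^2 ;
\end{equation}
the second is immediate from the definition. Let $j=2p$ and $\Psi=(1+250\psi)^j-1\le C_p\psi(1+\psi)^{j-1}$. The kernel $K^x$ is the sum of $K^{x,\dots,x}$, with $x$ repeated $j$ times, and a positive kernel of rank $j-1$. Split $\sqrt\Psi K^x\sqrt\Psi=K_1+K_2$ accordingly. By (\ref{schw}),
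\[
\Tr K_1\le C_p\int(1-[x,y]^2)\rho(dy),\qquad \Tr K_2\le C_p\int\psi(1+\psi)^{j-2}d\rho .
\]
Since $\det(I+K_1+K_2)\le e^{\Tr K_1}(1+\Tr K_2)^{j-1}$, (\ref{fred}) gives
\begin{equation}\label{Pi}
\E^x\Pi_x\le Ce^{Cs_x/u}(1+\beta\log\Omega),\qquad \E^x\Pi_x^p\le C_pe^{C_ps_x/u}\Omega^{C_p}.
\end{equation}
We integrate these using the second bound in (\ref{rho}), noting that $C_p/u\le N$ and $(N+t)u/(1+tu)\le\Omega$. By (\ref{sig2}) the first assertion follows. In the same way, the points with $s_x>R/N$ contribute at most $Ce^{-R}$ to $\E\sum\omega_x$.

It remains to prove that, uniformly for $s_x\le R/N$,
\begin{equation}\label{bad}
\E^x\big[\Pi_x\one_{\xi\cap\cU_x\neq\emptyset}\big]\le C\int_{\cU_x}(1+\psi(x,y))\,\E^{x,y}[\Pi_x]\,\rho(dy)=o(1+\beta\log\Omega).
\end{equation}
The inequality is a union bound together with (\ref{schw}). On the part of $\cU_x$ where $|x-y|\ge u\Omega^{-1/2}$, the integral of $1+\psi$ against $\rho$ is $O_R(\Omega^{-1/2})$. There we use $\E^{x,y}\Pi_x\le\E^x\Pi_x$, which holds because $K^{x,y}\le K^x$.

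On the other part, the integral of $1+\psi$ is $O_R(\beta)$, since $\cU_x$ has width $2R/N$. There $[z,y]^2\le2[z,x]^2+C/\Omega$ for all $z$. So (\ref{schw}), (\ref{fred}) and (\ref{psi}) give $\E^{x,y}\Pi_x\le\exp(C+C\Omega^{-1}\int\psi\,d\rho)\le C$. As $\beta=o(1+\beta\log\Omega)$, (\ref{bad}) follows.
\end{proof}

\subsection{Close pairs and the function $b$}
Let $\tilde c_\xi(x)$ be the supremum of $(1-|x|^2)^2|f'(x)|^2$ over $f\in H$ of norm one vanishing on $\xi\cup\{x\}$. Equivalently, $\tilde c_\xi(x)=\lim_{y\to x}c_{\xi\cup x}(y)/[x,y]^2$. By (\ref{mod}) we have $\tilde c_\xi\ge c_\xi$, and (\ref{mod}) also holds for $\tilde c$. Put $b_\xi=c_\xi/\tilde c_\xi\le1$.

\begin{prop}\label{Pb}
If $r\to1$ and $tu\to\gamma\in[0,\infty]$, then $\E\, b_\xi(r)$ has a limit $b(\gamma)$ depending only on $\gamma$. The function $b$ is continuous, $\frac12\le b\le1$, and $b(\infty)=1$.
\end{prop}

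\begin{proof}
Let $\eta$ consist of the points of $\xi$ within $Ru$ of $r$. By (\ref{mod}), $|b_\xi(r)-b_\eta(r)|\le\sum_{y\in\xi\setminus\eta}(1-[r,y]^2)$. By (\ref{rho}) this has mean at most
\[
C\int_{u/3}^1\frac{u\,dv}{v\max(v,Ru)}\le \frac{C\log R}R .
\]
So it suffices to prove convergence of $\E\, b_\eta(r)$ for each $R$. Use the coordinate $z=e^{-uw}$. For $\gamma<\infty$, locally uniformly in the right half plane,
\[
u^2K\to\frac1{(w+\bar w')^2}+\frac\gamma{w+\bar w'},\qquad
u^2L\to\int_0^\infty\frac{(k+\gamma)e^{-k(w+\bar w')}}{1-e^{-k-\gamma}}\,dk,\qquad
\frac{m(dz)}{u^2}\to\frac{e^{-2\gamma\,{\rm Re}\,w}d^2w}\pi .
\]
Hence $\eta$ converges in law to a determinantal process in a bounded part of ${\rm Re}\,w>\frac12$. The quantity $b_\eta(r)$ is a bounded ratio of Gram determinants formed from $L$ and its derivatives. It converges locally uniformly on configurations of distinct points, so its mean converges. For $\gamma=\infty$ the set $\eta$ is empty with probability tending to one, and $uL/t\to1/(w+\bar w')$, which gives the limit $1$. Continuity follows by a diagonal argument, as the limit exists along every sequence.

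By (\ref{GNZ}) and continuity, $\E\, c_\xi(r)=K(r,r)$ and
\[
\E[c_\xi(r)\tilde c_\xi(r)]=(1-q)^2K(r,r)^2\,\partial\bar\partial\log K(z,z)\big|_{z=r}\le2K(r,r)^2 .
\]
The Cauchy--Schwarz inequality now gives $\E\, b_\xi(r)\ge\frac12$.
\end{proof}

\begin{prop}\label{inv}
For fixed $R$, uniformly in $x\in D_r$ with $s_x\le R/N$,
\[
\E\frac{\one_{\xi\cap\cU_x=\emptyset}}{c_\xi(x)}\sim\frac{u^2}{1+tu}\big(1+b(\gamma)\beta\log\Omega\big).
\]
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$, and let $\Delta=\{y\in D_r:[x,y]<\epsilon\}$. By (\ref{rho}), $\xi$ meets $\Delta\cup\cU_x$ with probability at most $C\beta\epsilon^2+o(1)$.

Consider first the event $\xi\cap\Delta=\emptyset$. By (\ref{mod}), $1\le L(x,x)/c_\xi(x)\le\prod_{y\in\xi\setminus\Delta}[x,y]^{-2}$ on this event. By (\ref{rho}) and (\ref{fred}) the product has mean at most $\exp(C\epsilon^{-2}q^t)$. If $\gamma=\infty$ then $L(x,x)\sim(1+tu)/u^2$, and the event contributes $(1+o(1))u^2/(1+tu)$. If $\gamma<\infty$ it contributes $O_\epsilon(u^2)$, while $\beta\log\Omega\to\infty$. In both cases its contribution is
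\begin{equation}\label{part1}
\frac{u^2}{1+tu}\big(1+o(1+\beta\log\Omega)\big).
\end{equation}

On the complementary event, apply (\ref{GNZ}) to the point $y$ of $\xi$ that minimises $[x,y]$. The contribution is
\begin{equation}\label{part2}
\int_{\Delta\setminus\cU_x}\E[Z_y]\,\frac{m(dy)}{[x,y]^2},\qquad Z_y=\one_{E_y}\frac{[x,y]^2c_\xi(y)}{c_{\xi\cup y}(x)},
\end{equation}
where $E_y$ is the event that $\xi$ has no point in $\cU_x$ and no point $z$ with $[x,z]\le[x,y]$. We claim that $\E Z_y\to b(\gamma)$, uniformly in $x$ and $y$, as first $N\to\infty$ and then $\epsilon\to0$.

We first check uniform integrability. Let $y'$ be the point of $\xi$ minimising $[x,y']$. On $E_y$ we have $[y,y']\le2[x,y']$, so (\ref{schw}) and (\ref{mod}) give
\[
Z_y\le\frac{c_\xi(y)}{c_\xi(x)}\le CZ^*,\qquad Z^*=\prod_{z\in\xi\setminus y'}[x,z]^{-2}
\]
(with $Z^*=1$ if $\xi$ is empty). When $[x,z]\ge[x,y']$ we have $K^{y'}(z,z)\le C[x,z]^2K(z,z)$. Distinguishing whether $[x,y']>\frac12$, we obtain from (\ref{fred}) and (\ref{rho})
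\[
\E(Z^*)^{3/2}\le\exp\int_{[x,z]>\frac12}([x,z]^{-3}-1)\,d\rho+\rho\{[x,\cdot]\le\tfrac12\}\exp\Big(C\int([x,z]^{-1}-[x,z]^2)\,d\rho\Big)\le C .
\]

Next let $x_0=rx/|x|$ and $\lambda=L(x_0,x_0)^{1/2}$. On the space of $f\in H$ vanishing on $\xi$, consider the functionals
\[
f\mapsto f(y),\qquad f\mapsto(1-x\bar y)\frac{f(x)-f(y)}{x-y}.
\]
The first has norm $c_\xi(y)^{1/2}$. The distance from the second to the span of the first is $c_{\xi\cup y}(x)^{1/2}/[x,y]$. By Cauchy's estimates they differ in norm by $O(\epsilon\lambda)$ from $f\mapsto f(x_0)$ and $f\mapsto(1-q)f'(x_0)$. On the event $\prod_{z\in\xi}[x_0,z]\ge\alpha>0$ we have $\tilde c_\xi(x_0)\ge c_\xi(x_0)\ge\alpha^2\lambda^2$. Hence on this event, for small $\epsilon$,
\[
Z_y=\one_{E_y}\big(b_\xi(x_0)+O_\alpha(\epsilon)\big).
\]
By (\ref{rho}), $\E\sum_{z\in\xi}\log(1/[x_0,z])\le C$, so the event fails with probability $O(1/\log(1/\alpha))$. The claim now follows from rotation invariance and Proposition \ref{Pb}.

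Finally, on $\Delta$ we have $[x,y]^{-2}=(1+O(\epsilon))u^2/|x-y|^2$. The set $\Delta\setminus\cU_x$ lies in a half plane whose boundary passes through $x$, and on it $R/N\le|x-y|\le u$ and $|y|^{2t}\le q^t$. Polar coordinates give
\[
\int_{\Delta\setminus\cU_x}\frac{m(dy)}{[x,y]^2}\le(1+O(\epsilon))\,u^2q^t\log\Omega .
\]
If $tu\le\log\Omega$, the range $N^{-1}\log\Omega\le|x-y|\le u/\log^2\Omega$ gives the matching lower bound, since there $|y|^{2t}\sim q^t$ and the available angle tends to $\pi$. If $tu>\log\Omega$, then $\beta\log\Omega\to0$ and (\ref{part2}) is negligible. Adding (\ref{part1}) and (\ref{part2}), and letting $\epsilon\to0$, completes the proof.
\end{proof}

\begin{remark}
This calculation explains the triple logarithm in (\ref{ex1}). The points repel at distances up to $u\asymp N^{-1}\log N$. The extra points produced by the terms $k\ge N$ of the kernel feel this repulsion only at distances up to $1/N$. Pairs at each intermediate scale carry the same amount of information, and there are about $\log\log N$ such scales.
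\end{remark}

\subsection{Concentration of $\Tr M^2$}
\begin{prop}\label{conc}
Let $\delta=e^{-3\Omega/4}$. For all fixed $\epsilon,p>0$,
\[
\PP(\|M\|>\delta)+\PP(|V-\sigma_0^2|>\epsilon)=O(e^{-p\Omega}).
\]
\end{prop}

\begin{proof}
We first show that $\E V\to\sigma_0^2$. Earl's theorem \cite{Ea} states that if $\prod_{y\in G\setminus x}[x,y]\ge\alpha$ for every $x\in G$, then any values of modulus at most one on $G$ are taken by an analytic function bounded by $\lambda$, for any $\lambda>(1+\sqrt{1-\alpha^2})^2/\alpha^2$. The points of $G$ lie in a thin annulus and are $Ru$-separated. So we can take $\alpha=e^{-C/R^2}$ and $\lambda=1+O(1/R)$.

We combine this with the classical device of averaging over signs. Multiplication by a function that interpolates given signs $\varepsilon_x$ has norm at most $\lambda$ on $H$, and it preserves $z^NH$. Therefore
\[
\Big\|\sum_{x\in G}\varepsilon_xa_xv_x\Big\|\le\lambda\Big\|\sum_{x\in G}a_xv_x\Big\|
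\]
holds for $v_x=e_x$, by minimality, and for $v_x=BL(\cdot,x)$, by duality. Averaging over the signs shows that the normalised Gram matrices of both families have spectrum in $[\lambda^{-2},\lambda^2]$. Hence
\[
\|T_G\|_4^4=\big(1+O(1/R)\big)\sum_{x\in G}\frac{\|BL(\cdot,x)\|^4}{c_{\xi\setminus x}(x)^2}.
\]
For $s_x\le R/N$ we have $\|BL(\cdot,x)\|^2=\sum_{k\ge N}L_k|x|^{2k}\sim(N+t)|x|^{2N}/u$. Also,
\[
\int_{0<s_x\le R/N}|x|^{4N}m(dx)=\frac{q^{2N+\nu}}{2N+\nu}\big(1+O(e^{-R})\big).
\]
So (\ref{GNZ}), Proposition \ref{inv} and (\ref{sig2}) give $\E\|T_G\|_4^4=\sigma_0^2+O(1/R)+o(1)$. Propositions \ref{det} and \ref{mom} give $\E\|T_{\xi\setminus G}\|_4^4\le Ce^{-R}+o(1)$. Applying the triangle inequality for $(\E\|\cdot\|_4^4)^{1/4}$, and letting $R\to\infty$, we conclude that $\E V\to\sigma_0^2$.

The same two propositions and Markov's inequality give $\PP(\|M\|>\delta)\le C_p\Omega^{C_p}e^{(2-p/2)\Omega}$ for every integer $p\ge1$. This is the required bound on $\|M\|$.

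Let $V_\delta=\Tr\min(M,\delta)^2$. Then $0\le V-V_\delta\le|\xi|\one_{\|M\|>\delta}$, and $\E|\xi|^2\le Ce^{4\Omega}$ by (\ref{sums}), so $\E V_\delta\to\sigma_0^2$. By interlacing of eigenvalues, adding a point to $\xi$ changes $V_\delta$ by at most $\delta^2$. Pemantle and Peres \cite[Th.~3.5]{PP} proved that a function $F$ of a finite determinantal process, which changes by at most one when a point is added, satisfies
\[
\PP(|F-\E F|\ge s)\le5\exp\Big(-\frac{s^2}{16(s+2\E|\xi|)}\Big).
\]
With $F=V_\delta/\delta^2$ and $s=\epsilon/(2\delta^2)$, the right side is at most $5\exp(-c_\epsilon e^{\Omega})$.
\end{proof}

\section{The limiting distance for the conditioned processes}\label{S4}
\subsection{Restoring the conditioning}
We now show that the two conditionings in Proposition \ref{rep} have asymptotically the same effect.

\begin{prop}\label{cond}
Suppose that $\liminf t>0$. There is a function $w(\xi)$, with $0\le w\le C(|\xi|+e^{2\Omega})$ and $\E w=1$, such that on configurations in $D_r$
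\[
\|\cZ_t-w\PP\|_{\rm TV}\to0,\qquad\|\cE_{N,\tau}-w\Lambda_0\PP\|_{\rm TV}\to0,\qquad \E[w\Lambda_\theta]\to1\quad(0\le\theta\le1).
\]
\end{prop}

\begin{proof}
\emph{The case $\gamma=\infty$.} Take $w=1$. It suffices to show that both densities in (\ref{rep1}) tend to one in probability. The sum $\sum_{k<N}X_k$ has variance $v\asymp N/(t(N+t))$ and mean $y_\tau+o(\sqrt v)$, and each summand has variance at most $\nu^{-2}=o(v)$. Its conditional mean given $(S,\ell)$ is $\ell+\sum_{k<N,\,k\notin S}\E Y_k$. The variance of this conditional mean is at most
\[
\sum_k\E[X_k^2\one_{X_k>u}]\le Cuq^t=o(v),
\]
because $uq^t/v\asymp tu\,e^{-tu}(1+tu/\Omega)$. The conditional variance thus has mean $(1-o(1))v$. It is also at most $v$, since $\Var Y_k\le\Var X_k$, so it is asymptotic to $v$ in probability. By the local limit theorem, $g_S^N(y_\tau-\ell)$ and $h_N(y_\tau)$ are both asymptotic to $(2\pi v)^{-1/2}$, in $\PP_0$-probability. The same argument applies to the infinite sum, whose variance is $v\sim1/t$ and whose mean is $y_t+O(1/t)$.

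\smallskip
\emph{The case $\gamma<\infty$.} Now $t\le C/u$, $1/u\le Ce^{2\Omega}$ and $u\asymp N^{-1}\log N$. Take $w=\E[g_S(y_t-\ell)\mid\xi]/h(y_t)$, so that $\cZ_t=w\PP$. The bound on $w$ follows from (\ref{gS}) and $h(y_t)\ge c$.

We begin with the normalisations. Put $h^\theta(y)=\E_\theta\, g_S(y-\ell)$, so that $h^1=h$. Separating the indices $k<N$ gives $h^\theta(y)=\E\, h_N(y-\Sigma_\theta)$. Here $\Sigma_\theta=\lim(\sum_{N\le k<n}X_k^\theta-\log n)$, and $X_k^\theta$ has the law of $X_k$ tilted by the factor $\theta$ on $\{X_k>u\}$. The variable $\Sigma_\theta$ lies stochastically between $\Sigma_0$ and $\Sigma_1$. These two have variance at most $1/N=o(u)$, and by (\ref{sums}) their means are
\begin{equation}\label{shift}
-\log(N+t)+O(1/N+u\bar n)=y_t-y_\tau+o(\sqrt u).
\end{equation}
The concave function $\log h_N$ has derivative $O(1)$ at $y_\tau$, and second derivative $O(t)=O(1/u)$ within distance one of $y_\tau$. Its maximum is at $\log((N+t)/\nu)=y_\tau+O(1)$. So $h_N(y_\tau+o(\sqrt u))\sim h_N(y_\tau)$ and $\sup h_N\le Ch_N(y_\tau)$. Bounded convergence now gives
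\begin{equation}\label{norm}
h^\theta(y_t)\sim h_N(y_\tau)\sim h(y_t),\qquad\sup h^\theta\le Ch(y_t).
\end{equation}

Next sample $\xi$ from $\PP_\theta$. Given $\xi$, let $S$ have law $\PP(\cdot\mid\xi)$ and $S'$ have law $\PP_\theta(\cdot\mid\xi)$. Determinantal measures are negatively associated \cite{Ly}: increasing functions of disjoint sets of coordinates have nonpositive covariance. The law of $S'$ is that of $S$ tilted by a decreasing function of $S_+$. Hence $S'\cap[0,N)$ stochastically dominates $S\cap[0,N)$, and by Strassen's theorem we may couple them so that $S\setminus S'\subset S_+$. As $|S|=|S'|$, this gives $|S\triangle S'|\le2|S_+|$.

Call the pair regular if $|S|\le3/u$ and $|S_+|\le10\bar n+u^{-1/4}$. The law of $(S,\xi)$ has density $\Lambda_\theta\le e^{2\bar n}$ relative to $\PP$, while $\E\,2^{|S|}\le e^{1/u}$ and $\E\,2^{|S_+|}\le e^{\bar n}$. So irregular pairs have probability $O(2^{-u^{-1/4}})$. By (\ref{gS}) they contribute $o(1)$ to the means of $g_S(y_t-\ell)$ and $g_{S'}(y_t-\ell)$.

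For a regular pair, $|S\triangle S'|=o(u^{-1/2})$ by (\ref{sums}). Each $Y_k$ lies in $[0,u]$. Its variance is at most $\min(u^2,(k+\nu)^{-2})$, and at least $cu^2$ for $k\le6/u$. Thus $g_S$ and $g_{S'}$ have variances of order $u$ that differ by $o(u)$, and means that differ by $o(\sqrt u)$. Put $j(y)=u^{-1/2}e^{-|y|/\sqrt u}$, and let $\bar y$ be the mean of $g_{S'}$. The local limit theorem gives, uniformly over regular pairs and over $y$,
\begin{equation}\label{gg}
|g_S(y)-g_{S'}(y)|\le o(1)\,j(y-\bar y)\le o(1)\,(g_{S'}*j)(y).
\end{equation}
The second step uses $j(y-y')\ge j(y-\bar y)e^{-|y'-\bar y|/\sqrt u}$. By (\ref{norm}), the mean of $(g_{S'}*j)(y_t-\ell)$ is $(h^\theta*j)(y_t)\le Ch(y_t)$. Therefore $w\Lambda_\theta\PP$ is within $o(1)$, in total variation, of
\[
\E_\theta[g_{S'}(y_t-\ell);d\xi]/h(y_t).
\]
This measure has mass $h^\theta(y_t)/h(y_t)\to1$, which proves the third assertion.

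Finally let $\theta=0$. Then $g_{S'}$ is the convolution of $g^N_{S'}$ with the law of $\Sigma_0$. By (\ref{shift}) and $\Var\Sigma_0=o(u)$, (\ref{gg}) also holds with $g^N_{S'}(y+y_\tau-y_t)$ in place of $g_S(y)$. Together with (\ref{rep1}) and (\ref{norm}), this shows that the part of $\cE_{N,\tau}$ coming from regular pairs is within $o(1)$ of $w\Lambda_0\PP$. The latter has mass $1+o(1)$, so the remaining part of $\cE_{N,\tau}$ has mass $o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} when $\liminf t>0$ or $t=0$}
Suppose that $\liminf t>0$. Let $\mathcal B$ be the event that $\|M\|>\delta$ or $V>\sigma_0^2+1$; it is increasing in $\xi$. Under $\PP_\theta$ the process $\xi$ is determinantal, with kernel at most $K$ as an operator. Such an ordering of kernels implies stochastic domination \cite{Go}. Hence, by Proposition \ref{conc},
\[
\E[w\Lambda_\theta\one_{\mathcal B}]\le C\,\E[(|\xi|+e^{2\Omega})\one_{\mathcal B}]\to0 .
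\]
Likewise, under $\mathbb Q=w\PP$ we have $V\to\sigma_0^2$ in probability.

Put $X=\Tr M-\bar n$. Outside $\mathcal B$, expanding (\ref{LR}) and using (\ref{sums}) gives
\[
\log\Lambda_{1-s}=-sX-\tfrac12s^2V+o(1)\qquad(0\le s\le1),
\]
with a uniform error. So by Proposition \ref{cond}, the variable $W=e^{-X}\one_{\mathcal B^c}$ satisfies $\E_{\mathbb Q}[W^se^{-s^2V/2}]\to1$ for $0<s\le1$. The case $s=1$ shows that $\E_{\mathbb Q}W$ is bounded. Thus $W^s$ is uniformly integrable for $0<s<1$, and
\[
\E_{\mathbb Q}W^s\to e^{s^2\sigma_0^2/2}\qquad(0<s<1).
\]
Every limit law of $W$ has these moments. Letting $s\to0$ shows that it has no atom at zero, and uniqueness of the Mellin transform shows that it is log-normal. Hence under $\mathbb Q$, $\Lambda_0$ converges in law to $e^{\sigma_0\mathcal N-\sigma_0^2/2}$, with $\mathcal N$ a standard real Gaussian. We conclude that
\[
d_r(\cE_{N,\tau},\cZ_t)=\E_{\mathbb Q}(1-\Lambda_0)_++o(1)\to\E\big(1-e^{\sigma_0\mathcal N-\sigma_0^2/2}\big)_+=\erf(\sigma_0/\sqrt8).
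\]

If $t=0$, both processes have a point at the origin. By \cite{PV,ZS} the other points have laws $\PP$ and $\PP_0$, with $N-1$ in place of $N$. The argument above then applies with $w=1$. \qed

\subsection{Proof of Theorem \ref{main} when $t\to0^+$}\label{S43}
Here we split off the point of least modulus. Let $\eta$ consist of $n-1$ points of the unit disk with density proportional to $\prod_{j<k}|z_j-z_k|^2$, and put $\tau'=\prod_{z\in\eta}|z|^2$. Then $\tau'$ has the ${\rm Beta}(1,n-1)$ law, and given $\tau'$ the law of $\eta$ is $\cE_{n-1,\tau'}$. Adjoin the point $z_0=e^{i\varphi}\sqrt{\tau/\tau'}$, with $\varphi$ uniform, and call the resulting law $\tilde\cE_{n,\tau}$. Similarly, define $\tilde\cZ_t$ by taking $y$ standard exponential, sampling $\eta$ from $\cZ_y$, and adjoining $z_0=e^{i\varphi}\sqrt{t/y}$.

Change variables from $|z_0|^2$ to $\tau$ in the $n$-point density. On the event that $z_0$ is the point of least modulus, this shows that $\cE_{n,\tau}$ has density
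\[
(1-\tau)^{1-n}\prod_{z\in\eta}|1-z_0/z|^2
\]
with respect to the law of $(\eta,z_0)$. Write $\prod_{z\in\eta}(z-\zeta)=\sum\alpha_k\zeta^k$. Up to sign, $\alpha_k$ times the Vandermonde determinant is the alternant with exponents $\{0,\dots,n-1\}\setminus\{k\}$. So $\E|\alpha_k|^2=(k+1)/n$. Also, $n|\alpha_0|^2=n\tau'$ is asymptotically exponential. Hence $\prod_{z\in\eta}(1-\zeta/z)\to1$ in probability, uniformly on any disks $|\zeta|\le\epsilon_n\to0$.

If $n\tau\to0$, it follows that $z_0$ has least modulus with probability tending to one, and that $\|\cE_{n,\tau}-\tilde\cE_{n,\tau}\|_{\rm TV}\to0$. For fixed $t$, Proposition \ref{rep} gives $\cE_{n,t/n}\to\cZ_t$ and $\tilde\cE_{n,t/n}\to\tilde\cZ_t$ on each fixed disk $D_r$. By lower semicontinuity of total variation, $\|\cZ_t-\tilde\cZ_t\|_{\rm TV}\to0$ as $t\to0$.

Now take $n=N$, and put $y=t\tau'/\tau=(N+O(1))\tau'$ in the first construction. The law of $y$ tends to the standard exponential law in total variation. In both constructions $(y,\varphi,\eta)$ can be recovered, with probability tending to one, by selecting the point of least modulus. Therefore
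\[
d_r(\cE_{N,\tau},\cZ_t)=\int_0^{t/\tau} d_r(\cE_{N-1,y\tau/t},\cZ_y)\,e^{-y}dy+o(1).
\]
For each fixed $y>0$ the case already proved applies to the integrand. It has the same $\sigma_0$, since $b$ is continuous at $0$. Dominated convergence completes the proof of Theorem \ref{main}. \qed

\subsection{The remaining values of $a$}
The hypothesis $t=o(N\log N)$ is the same as $(1-|a|)\log N\to\infty$. Outside this range the two processes agree only on disks that are empty.

\begin{prop}\label{opt}
Let $t\ge cN\log N$, $\tau=t/(N+t+O(1))$ and $r=r_N$. Then $d_r(\cE_{N,\tau},\cZ_t)\to0$ if and only if the probability that (\ref{ft}) has a zero in $D_r$ tends to $0$.
\end{prop}

\begin{proof}
Consider the disk $|z|^2<q_s=1-(\log t-\log\log t+s)/t$, with $s$ fixed. By \cite[Th.~1.7]{FKP}, the number of zeros in it is asymptotically Poisson with mean $e^{-s}$. Integrating the one-point function of \cite{Fy} (see \cite[\S3.2]{FI}) shows that the mean number of eigenvalues in it is
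\[
\frac{1-q_s^N}{1-q_s}\Big(1-\frac\tau{1-\tau}\cdot\frac{1-q_s}{q_s}\Big)_+^{N-1}\le(1+o(1))\,e^{-s}(1-q_s^N)\,t^{C/N}.
\]
If $t>N^3$, the right side tends to zero. Otherwise $t^{C/N}\to1$ and $\liminf q_s^N\ge c'>0$, with $c'$ independent of $s$. So the mean is at most $(1-c')e^{-s}+o(1)$, and the distance on this disk is at least $1-e^{-e^{-s}}-(1-c')e^{-s}-o(1)$. For all large $s$ this is bounded away from zero. By monotonicity in $r$, each of the two conditions in the statement is therefore equivalent to requiring that, for every $s$, eventually $r^2\le q_s$.
\end{proof}

\end{document}
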